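\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rel}{rel}

\title{Breaking the Factor of Two for Second-Price Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Second-Price Matching} problem (2PM) asks for a revenue-maximizing
allocation of a sequence of keywords to bidders with unit budgets and $0$-$1$
bids, where a sale earns money only if a second interested bidder still has a
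budget. Azar, Birnbaum, Karlin and Nguyen introduced the problem in 2009, gave a
$2$-approximation, and asked how well it can be approximated. Better ratios have
since been obtained only for restricted classes of graphs. We give a
deterministic polynomial-time $(3/2+\eps)$-approximation for all instances. The
guarantee extends to keywords with any number of advertisement slots. The
algorithm is a local search whose moves have logarithmic size and simultaneously
change who wins keywords and who sets their prices. For the order-free
formulation used in recent work, in which a price-setting bidder may never win,
we improve the ratio from $2$ to $5/4$.
\end{abstract}

\section{Introduction}

In a second-price auction, the seller's revenue depends on a bidder who loses.
When bidders have budgets and take part in many auctions, as they do in sponsored
search, a remaining budget therefore has two uses. It can be spent, or it can be
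kept in order to support the prices that other bidders pay. A search engine that
chooses the participants of each auction must balance these uses.

Azar, Birnbaum, Karlin and Nguyen~\cite{ABKN} showed that this makes revenue
maximization much harder than it is under first-price payments. With arbitrary
bids, it is NP-hard to approximate within a factor sublinear in the number of
keywords. They then isolated the combinatorial core of the question,
\emph{Second-Price Matching} (2PM). Here the input is a bipartite graph of
keywords and bidders, together with an order on the keywords. Each bidder can win
once, and a keyword earns $1$ if it is sold to a neighbor while another neighbor
has not yet won. They proved that offline 2PM is NP-hard to approximate within
$364/363$ and gave a $2$-approximation. The gap between these bounds is the first
open question of their paper.

Their algorithm computes a maximum matching and gives up at most half of it to
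obtain second-price bidders. A maximum matching can be twice as large as the
optimum, as when two keywords have the same two bidders, so a better analysis
needs another benchmark. The usual alternative is to compare two solutions along
alternating paths. The difficulty is that switching a path changes \emph{when}
its bidders win. A bidder who now wins earlier can no longer set the prices of
some keywords, which may lie off the path, and repairing those keywords may
require switching further paths.

\subsection{Our Results}

Our main result is a deterministic $(3/2+\eps)$-approximation for 2PM
(Section~\ref{sec:offline}). To our knowledge, it is the first improvement on the
factor $2$ for general graphs. The proof allows several keywords to arrive at the
same time, and so it also covers Generalized Second Price auctions with multiple
slots.

The analysis classifies each sale of an optimal solution by the number of our
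current sales that it would deprive of a second-price bidder. Sales that harm
none can be obtained with almost no loss. Sales that harm two or more are few
enough to be given up. The factor $2$ is caused by sales that harm exactly one,
and we show that half of the loss from these can be recovered. To do so, we
encode both solutions in a multigraph in which every small connected subgraph
with more edges than vertices yields an improvement.

We then consider the \emph{static} version of 2PM, in which a second-price bidder
may not win any keyword at all. This is the formulation of Pinchasi, Singer, Vogl
and Wei~\cite{PSVW}, who also single out the gap between APX-hardness and the
factor $2$. We express it as a packing problem in a transversal matroid and
obtain a $5/4$-approximation (Section~\ref{sec:static}).

Neither result is known to be best possible. We do not determine the
approximation threshold of either problem.

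\begin{table}[h]
\small
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Previous ratio & This paper \\
\hline
2PM & $2$~\cite{ABKN} & $3/2+\eps$ \\
\hline
2PM with multiple slots & -- & $3/2+\eps$ \\
\hline
Static 2PM & $2$ (see~\cite{PSVW}) & $5/4$ \\
\hline
\end{tabular}
\caption{\small Polynomial-time approximation ratios on general graphs.}
\end{center}
\end{table}

\subsection{Related Work}

Fernandes and Schouery~\cite{FS} extend 2PM to larger budgets and improve the
approximation ratio in markets with enough competition. Pinchasi et
al.~\cite{PSVW} treat static instances in which every bidder has degree $2$ and
every keyword has degree $d$. They obtain a ratio of $10/9$ for $d=3$ and an
exact algorithm for $d\ge4$. They also show, using submodular maximization over a
matroid, that $e/(e-1)$ is the optimal ratio when every keyword must be
allocated. In the ordered problem, coverage by second-price bidders depends on
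the edges of the matching, and not just on the set of winners. General methods
for submodular objectives over matchings, such as that of Chekuri et
al.~\cite{CRSVZ}, lose a factor of $2+\eps$.

Local search with moves of logarithmic size goes back to Berman and
F\"urer~\cite{BF} and Halld\'orsson~\cite{Hal}. Cygan~\cite{Cyg} and Sviridenko
and Ward~\cite{SW} made it run in polynomial time for set packing by means of
color-coding~\cite{AYZ}. We borrow this strategy, and Lemmas~\ref{lem:search}
and~\ref{lem:dense} are versions of its two standard tools. Our contribution is
the definition of the moves and the comparison with an optimal second-price
matching.

When every keyword has degree $2$, static 2PM is the maximum spanning star forest
problem. The best published ratio that we know for this special case is
$240/193\approx1.244$, due to Athanassopoulos et al.~\cite{ACKK}, who build on the
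set cover algorithm of Duh and F\"urer~\cite{DF}. Our static algorithm follows
the greedy and ``restricted'' phases of~\cite{DF}, and its counting is modeled on
theirs. What we add is a way to carry them out when the covered objects must also
be matched to distinct bidders.

\section{Model and Notation}\label{sec:model}

The input is a bipartite graph with keywords $U$ and bidders $V$, and an integer
arrival time $t(u)$ for each keyword. We write $N(x)$ for the neighbors of $x$
and set $n=|U|+|V|$. We assume $n\ge2$, and logarithms have base $2$.

A \emph{second-price matching} $M=(W,f,s)$ consists of a set $W\subseteq U$ of
\emph{sold} keywords and, for each $u\in W$, a first-price bidder $f(u)\in N(u)$
and a second-price bidder $s(u)\in N(u)$. The map $f$ must be injective, and for
all $u,u'\in W$ we require that
\begin{equation}\label{eq:valid}
s(u)=f(u') \quad\Longrightarrow\quad t(u')>t(u).
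\end{equation}
In particular $s(u)\ne f(u)$. The value of $M$ is $|W|$, and $OPT$ is the maximum
value. A bidder is \emph{spent} if it lies in $f(W)$, and \emph{unspent}
otherwise.

If the arrival times are distinct, this is the problem of~\cite{ABKN}. If they
are all equal, it is the static problem of~\cite{PSVW}. A keyword with $k$ slots
earns $j\le k$ by charging $j$ of its bidders while one more still has a budget.
This is modeled exactly by $k$ copies of the keyword with a common arrival time.

The ordered and static optima can differ by a factor approaching $2$. Take
keywords with neighborhoods
\[
\{b_1,c_1\},\ldots,\{b_k,c_k\},\ \{b_1,b_2\},\ldots,\{b_{k-1},b_k\},
\]
arriving in this order. All $2k-1$ of them can be sold. A static solution spends
at most one of $b_i$ and $c_i$ for each $i$, and so has value at most $k$.

\section{Offline Second-Price Matching}\label{sec:offline}

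This section proves our main result, for arbitrary arrival times.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is a deterministic $(3/2+\eps)$-approximation
algorithm for 2PM with running time $n^{O(1/\eps^2)}$.
\end{theorem}

\noindent
Section~\ref{sec:patches} defines the moves of the local search,
Section~\ref{sec:algorithm} states the algorithm, and Section~\ref{sec:analysis}
analyzes it.

\subsection{Patches}\label{sec:patches}

Fix a second-price matching $M=(W,f,s)$. A \emph{step} is a pair $(v,u)$ with
$v\in V$ and $u\in N(v)\cup\{\bot\}$. It tells $v$ to give up its current
keyword, if any, and to take $u$ instead. The symbol $\bot$ stands for no
keyword, and we set $t(\bot)=\infty$. A \emph{victim} of the step $(v,u)$ is a
keyword $w\in W$ with $s(w)=v$ and $t(w)\ge t(u)$. Thus the victims are the
keywords whose price $v$ could no longer set. A step $(v,\bot)$ has no victims.

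\begin{definition}\label{def:patch}
A \textbf{patch} is a set $P$ of steps, with distinct bidders and distinct
keywords, equipped with the following pointers. (The symbol $\bot$ may repeat.)
\begin{itemize}
\item Each step $(v,u)\in P$ with $u\ne\bot$ has a \textbf{support pointer} to a
step $(p,u')\in P$. If $u\in W$, then $p=f(u)$. If $u\notin W$, then $p\in N(u)$
and $t(u')>t(u)$.
\item Each step of $P$ has at most one victim. A step with a victim $w$ has a
\textbf{release pointer} to a step $(q,u')\in P$, of one of two types:
\begin{itemize}
\item[(a)] $q\in N(w)$ and $t(u')>t(w)$;
\item[(b)] $q=f(w)$, and $w$ is not the keyword of any step of $P$.
\end{itemize}
\end{itemize}
The \textbf{gain} of $P$ is the number of its steps with $u\ne\bot$, minus the
number of its steps whose bidder is spent.
\end{definition}

\noindent
A step may point to itself. A release pointer of type (a) gives the victim a new
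second-price bidder, and one of type (b) ensures that the victim is no longer
sold.

\begin{lemma}\label{lem:apply}
A patch of gain $g$ transforms $M$ into a second-price matching of value $|W|+g$.
\end{lemma}
\begin{proof}
Carry out all steps at once, and let the other bidders keep their keywords. If a
step takes a keyword $u\in W$, then $f(u)$ also belongs to the patch and gives
$u$ up. Hence the result is a matching, and its size is $|W|+g$. It remains to
find a second-price bidder for each matched keyword.

For a keyword $u\notin W$, use the bidder $p$ named by the support pointer. This
bidder now wins a later keyword or none. For a keyword $w\in W$ that is not a
victim, keep $s(w)$. Either this bidder is unchanged, or its step has a time
later than $t(w)$. For a victim with a release pointer of type (a), use $q$.
Finally, a victim with a release pointer of type (b) is given up by $f(w)$ and
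taken by nobody, so it is not matched.
\end{proof}

\subsection{A $(3/2+\eps)$-Approximation Algorithm}\label{sec:algorithm}

The \emph{pointer graph} of a patch $P$ is the undirected multigraph with a
vertex for each step and an edge for each pointer. We call $P$ \emph{$K$-small}
if $|P|\le K\log n$ and its pointer graph is connected and has at most $|P|+K$
edges. Such a graph is a tree plus at most $K+1$ edges, which makes it easy to
search for.

\begin{lemma}\label{lem:search}
For every integer $K\ge1$, a $K$-small patch of positive gain can be found, if
there is one, in deterministic time $n^{O(K)}$.
\end{lemma}

\noindent
The proof is in Appendix~\ref{app:search}. The algorithm is as follows.

\begin{center}
\small
\fbox{
\begin{tabular}{l}
{\bf PatchSearch Algorithm:}\\
\hline
\emph{Initialization:}\\
Set $L=\lceil 9/\eps\rceil+6$ and $K=18L(L+3)$. Let $M$ be the empty solution.\\
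\hline
\emph{Improvement:}\\
While $M$ has a $K$-small patch of positive gain:\\
\hspace{.2in} Apply it to $M$ as in Lemma~\ref{lem:apply}.\\
Return $M$.
\end{tabular}
}
\end{center}

\noindent
There are at most $n$ improvements, so the running time is as claimed. The
analysis uses the following fact, which goes back to Berman and
F\"urer~\cite{BF} and is proved in Appendix~\ref{app:dense}. Multigraphs may have
loops, and a loop counts as one edge.

\begin{lemma}\label{lem:dense}
Let $L\ge1$ be an integer. A multigraph with $k$ vertices, $1\le k\le n$, and at
least $(1+1/L)k$ edges contains a connected subgraph that has more edges than
vertices and at most $18L\log n$ edges.
\end{lemma}

\subsection{Comparison with an Optimal Solution}\label{sec:analysis}

Let $M=(W,f,s)$ be the output of PatchSearch, and let $M^*=(W^*,f^*,s^*)$ be
optimal. Let $Z$ be the set of bidders that act as a first-price or second-price
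bidder in either solution, so that $|Z|\le4\,OPT$.

For $v\in f^*(W^*)$, let $u_v$ be the keyword that $v$ wins in $M^*$. Partition
$f^*(W^*)$ into sets $B_0$, $B_1$ and $B_2$, according to whether the step
$(v,u_v)$ has no victim, one victim, or at least two. Each keyword of $W$ has
only one second-price bidder, and so
\begin{equation}\label{eq:victims}
OPT=|B_0|+|B_1|+|B_2|,\qquad |B_1|+2|B_2|\le|W|.
\end{equation}
For $v\in B_0\cup B_1$ we define a bidder $\supp(v)\in Z$. For $v\in B_1$, with
victim $w$, we also define a bidder $\rel(v)\in Z$:
\[
\supp(v)=\begin{cases} f(u_v)&\text{if }u_v\in W,\\ s^*(u_v)&\text{otherwise,}\end{cases}
\qquad\qquad
\rel(v)=\begin{cases} s^*(w)&\text{if }w\in W^*,\\ f(w)&\text{otherwise.}\end{cases}
\]
Call a pair of sets $Y\subseteq X\subseteq Z$ \emph{closed} if
$Y\subseteq B_0\cup B_1$, $\supp(Y)\subseteq X$, and $\rel(Y\cap B_1)\subseteq X$.

\begin{lemma}\label{lem:closed}
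Let $(X,Y)$ be closed. The steps $(v,u_v)$ for $v\in Y$ and $(v,\bot)$ for
$v\in X\setminus Y$, with pointers given by $\supp$ and $\rel$, form a patch. Its
gain is
\begin{equation}\label{eq:gain}
|Y|-|X\cap f(W)|\;=\;|Y|+|X\setminus f(W)|-|X|.
\end{equation}
\end{lemma}
\begin{proof}
The keywords $u_v$ are distinct, and no step has two victims. Suppose that
$u\in W^*$ and $s^*(u)\in X$. The step of $s^*(u)$ contains either $\bot$ or the
keyword that this bidder wins in $M^*$. In both cases its time exceeds $t(u)$, by
(\ref{eq:valid}). This verifies the support pointers for $u_v\notin W$ and the
release pointers for victims in $W^*$, which have type (a). The support pointers
for $u_v\in W$ are correct by definition. A victim outside $W^*$ is not the
keyword of any step, so its release pointer has type (b).
\end{proof}

We now build a multigraph in which (\ref{eq:gain}) corresponds to the number of
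edges minus the number of vertices. Let $\Gamma_0$ have vertex set $Z$ and the
following edges:
\begin{itemize}
\item for each $v\in B_0$, the \emph{support edge of $v$}, joining $v$ to
$\supp(v)$;
\item for each $v\in Z\setminus f(W)$, a \emph{bonus loop} at $v$.
\end{itemize}
It has $|B_0|+|Z|-|W|$ edges.

Direct each support edge from $v$ to $\supp(v)$. Every vertex has at most one
outgoing support edge, and a vertex $v\in B_1$ has none. Hence, apart from bonus
loops, the component $T_v$ of such a vertex is a tree directed toward $v$.
Different vertices of $B_1$ have different components. We call $v\in B_1$
\begin{itemize}
\item \emph{near} if $T_v$ has an unspent bidder at distance at most $L$ from
$v$;
\item \emph{barren} if $T_v$ has no unspent bidder;
\item \emph{far} otherwise.
\end{itemize}
For each near $v$, fix an unspent bidder $x_v$ and a path $Q_v$ in $T_v$ from
$x_v$ to $v$ with at most $L$ edges. Possibly $x_v=v$.

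Let $\Gamma$ be obtained from $\Gamma_0$ by adding, for each near $v$, an edge
joining $\supp(v)$ to $\rel(v)$. We call it the \emph{link of $v$}. The step
$(v,u_v)$ needs three bidders to be in the patch, namely $v$, $\supp(v)$ and
$\rel(v)$. The link mentions only the last two, because the path $Q_v$ brings in
$v$ at no cost.

\begin{lemma}\label{lem:sparse}
In every subgraph of $\Gamma$, the number of edges exceeds the number of vertices
by at most $|Z|/L$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:dense}, $\Gamma$ has a connected subgraph $F$ with
more edges than vertices and with $r\le18L\log n$ edges. We construct a $K$-small
patch of positive gain, contradicting the termination of PatchSearch.

List the edges of $F$ as $e_1,\ldots,e_r$ so that every prefix forms a connected
graph. Start with $X_0=Y_0=\emptyset$, and obtain $(X_i,Y_i)$ from
$(X_{i-1},Y_{i-1})$ as follows.
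\begin{itemize}
\item Add the endpoints of $e_i$ to $X$.
\item If $e_i$ is the support edge of $v$, add $v$ to $Y$.
\item If $e_i$ is the link of $v$, add all vertices of $Q_v$ to both $X$ and $Y$.
\end{itemize}
Every pair $(X_i,Y_i)$ is closed. Let $P_i$ be its patch and $g_i$ the gain.

We first show that $g_r\ge1$. Form $F^+$ from $F$ by adding, for each link in $F$
of a bidder $v$, the path $Q_v$ and the bonus loop at $x_v$. Associate with $x_v$
its bonus loop, and with each other vertex of $Q_v$ the edge of $Q_v$ that enters
it. If the vertex is new to the graph, then so is its associated edge. Thus we
add at least as many edges as vertices, and $F^+$ still has more edges than
vertices. Its vertex set is $X_r$. Its support edges and links belong to distinct
elements of $Y_r$, and its bonus loops belong to distinct elements of
$X_r\setminus f(W)$. Hence $g_r\ge1$ by (\ref{eq:gain}).

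Let $i$ be the first index with $g_i\ge1$. Each edge adds at most $L+1$ elements
to $Y$, so the left side of (\ref{eq:gain}) shows that $g_i\le L+1$. Each edge
adds at most $L+3$ elements to $X$, so $|P_i|=|X_i|\le K\log n$.

The pointer graph of $P_i$ is connected. Indeed, it contains every support edge
among $e_1,\ldots,e_i$. In place of the link of a bidder $v$, it contains the
walk $\supp(v),v,\rel(v)$, with $Q_v$ attached at $v$.

Finally, we count its edges. Each $v\in Y_i\cap B_1$ has its own unspent bidder
$x_v\in X_i$, since the trees $T_v$ are disjoint. The number of pointers is
therefore
\[
|Y_i|+|Y_i\cap B_1|\;\le\;|Y_i|+|X_i\setminus f(W)|\;=\;|X_i|+g_i\;\le\;|P_i|+K.
\]
Thus $P_i$ is $K$-small.
\end{proof}

We apply this lemma twice, once to account for the near bidders and once for the
barren ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ and $b$ be the numbers of near and barren bidders. The tree of a far
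bidder has more than $L$ vertices, and these trees are disjoint. Hence
$a+b\ge|B_1|-|Z|/L$.

The graph $\Gamma$ has $|Z|$ vertices and $|B_0|+|Z|-|W|+a$ edges, so
Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:near}
|B_0|-|W|+a\le|Z|/L.
\end{equation}
Next, delete from $\Gamma_0$ the components of the barren bidders. Each is a tree
without bonus loops, so each deletion removes one more vertex than it removes
edges. Lemma~\ref{lem:sparse}, applied to what remains, gives
\begin{equation}\label{eq:barren}
|B_0|-|W|+b\le|Z|/L.
\end{equation}
Averaging (\ref{eq:near}) and (\ref{eq:barren}) yields
\[
|B_0|+\frac{|B_1|}{2}\le|W|+\frac{3|Z|}{2L}.
\]
By (\ref{eq:victims}) and $|Z|\le4\,OPT$, we conclude that
\[
OPT\;\le\;|W|+\frac{|B_1|+2|B_2|}{2}+\frac{3|Z|}{2L}
\;\le\;\frac32|W|+\frac6L\,OPT.
\]
Since $L\ge9/\eps+6$, this implies $OPT\le(3/2+\eps)|W|$.
\end{proof}

\section{Static Second-Price Matching}\label{sec:static}

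In this section all arrival times are equal, so (\ref{eq:valid}) says that $f(W)$
and $s(W)$ are disjoint. Rematching the winners among themselves then does no
harm, and we can prove a stronger bound.

\begin{theorem}\label{thm:static}
There is a deterministic polynomial-time $5/4$-approximation algorithm for static
2PM.
\end{theorem}

\subsection{A Matroid Formulation}

For each bidder $v$, add a dummy keyword $\ell_v$ whose only neighbor is $v$.
Matching $\ell_v$ will represent reserving $v$ as a second-price bidder. Call the
real and dummy keywords \emph{elements}. Let $\cM$ be the transversal matroid in
which a set of elements is independent if it can be matched into $V$, and let
$A_v$ be the set of elements adjacent to $v$.

A \emph{group} is a set of at least two elements contained in some $A_v$. Groups
of sizes two and three are \emph{pairs} and \emph{triples}. A \emph{packing}
$\cP$ is a set of disjoint groups whose union is independent. Its \emph{size}
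$c(\cP)$ is the number of elements in this union, and its \emph{value} is
$\val(\cP)=c(\cP)-|\cP|$. Packings in a contraction of $\cM$ are defined in the
same way.

\begin{lemma}\label{lem:reform}
The maximum value of a packing is $OPT$. Any packing $\cP$ can be converted in
polynomial time into a static solution of value at least $\val(\cP)$.
\end{lemma}
\begin{proof}
Given a static solution $(W,f,s)$, the groups $\{\ell_v\}\cup s^{-1}(v)$ for
$v\in s(W)$ form a packing of value $|W|$. Conversely, for each group of $\cP$
choose a bidder $v$ such that $A_v$ contains it, and let $S$ be the set of chosen
bidders. Match the union of $\cP$ into $V$, and discard the at most
$|S|\le|\cP|$ elements matched into $S$. This discards every dummy. Each
remaining keyword is matched outside $S$ and has a neighbor in $S$.
\end{proof}

Maximizing the size of a packing, as opposed to its value, is tractable. This
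follows from a result on degree-constrained subgraphs.

\begin{theorem}[Cornu\'ejols~\cite{Cor}]\label{thm:factor}
Suppose that each vertex of a graph has a set of allowed degrees that omits no
two consecutive integers between its minimum and its maximum. A spanning subgraph
with allowed degrees can be found in polynomial time, if there is one.
\end{theorem}

\begin{lemma}\label{lem:size}
Given a packing $\cP$, a packing of maximum size containing $\cP$ can be found in
polynomial time.
\end{lemma}
\begin{proof}
Let $I$ be the union of $\cP$. For each possible size $c\le|V|$, build a graph
with the following vertices.
\begin{itemize}
\item For each bidder $v$, a vertex $v$ of required degree $1$, and a vertex
$\hat v$ that may have any degree other than $1$.
\item For each element $e$, a vertex $e^+$ of required degree $1$, adjacent to
the bidders that are neighbors of $e$.
\item For each element $e\notin I$, a vertex $e^-$ of required degree $1$,
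adjacent to $e^+$ and to each $\hat v$ with $e\in A_v$.
\item One vertex of required degree $|V|-c$, adjacent to all bidders.
\end{itemize}
In a subgraph with these degrees, exactly $c$ elements are matched to bidders.
They are the elements of $I$ and the elements $e$ for which $e^-$ is joined to
some $\hat v$. Those joined to a given $\hat v$, if any, form a group. This gives
a packing of size $c$ containing $\cP$. Conversely, any such packing gives such a
subgraph. Now apply Theorem~\ref{thm:factor}.
\end{proof}

\subsection{A $5/4$-Approximation Algorithm}

The algorithm takes groups of size five greedily. It takes smaller groups only
when doing so does not reduce the attainable size.

\begin{center}
\small
\fbox{
\begin{tabular}{l}
{\bf GroupPack Algorithm:}\\
\hline
\emph{Greedy phase:}\\
Start with $\cP=\emptyset$. While some group of size $5$ can be added to the packing $\cP$, add it.\\
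Let $c$ be the maximum size of a packing containing $\cP$.\\
\hline
\emph{Restricted phases:}\\
For $j=4$ and then $j=3$:\\
\hspace{.2in} While some packing of size $c$ contains $\cP$ and a further group of size $j$:\\
\hspace{.4in} Add that group to $\cP$.\\
Return a packing of size $c$ containing $\cP$.
\end{tabular}
}
\end{center}

\noindent
There are polynomially many groups of size at most five, so by
Lemma~\ref{lem:size} the algorithm runs in polynomial time.

Let $I_5$ and $I_4$ be the unions of the chosen groups of sizes five and four.
Put $\cM_5=\cM/I_5$ and $\cM_4=\cM_5/I_4$. Packings in these matroids have groups
of size at most four. Let $c_5=c-|I_5|$ and $c_4=c_5-|I_4|$. These are the
maximum sizes of packings in $\cM_5$ and $\cM_4$. The remaining groups of the
output form a packing $\cA$ of size $c_4$ in $\cM_4$, made of triples and pairs.
The stopping conditions say that no packing of size $c_4$ in $\cM_4$
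\begin{itemize}
\item[(i)] contains a group of size four, or
\item[(ii)] contains all the triples of $\cA$ and a further triple.
\end{itemize}

To compare packings, we use the fact that minors of transversal matroids are
\emph{strongly base orderable}~\cite[Chapter~42]{Sch}. That is, for any two bases
$R$ and $R'$ there is a bijection $\pi:R'\to R$ such that
$(R\setminus\pi(X))\cup X$ is a basis for every $X\subseteq R'$.

Let $r$ be the rank of $\cM_4$. Given packings $\cX$ and $\cX'$ in $\cM_4$,
extend their unions to bases and identify these bases by $\pi$. Both packings
then live on the same $r$ points. Consider any family of disjoint sets of at
least two points, each contained in a group of $\cX$ or a group of $\cX'$. By the
property of $\pi$, this family gives a packing with the same group sizes.

A \emph{hole} is a point not covered by $\cX$. The \emph{parts} are the groups of
$\cX'$, together with a singleton for each point not covered by $\cX'$. Let
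$\Delta(\cX,\cX')$ be the multigraph whose vertices are the parts and whose edges
are the pairs of $\cX$. A pair joins the parts that contain its two points. There
are $r-c(\cX)$ holes and $r-\val(\cX')$ parts.

\begin{lemma}\label{lem:quads}
If a packing $\cB$ in $\cM_4$ has $y$ groups of size four, then
$c_4\ge c(\cB)+y$.
\end{lemma}
\begin{proof}
Call a group \emph{large} if it has at least three elements. We show that any
packing $\cX$ of size less than $c_4$ can be increased in size while changing at
most one of its large groups. This suffices. Starting from $\cB$, at most
$c_4-c(\cB)$ increases lead to size $c_4$, and by (i) they must change all $y$
groups of size four.

In $\Delta(\cX,\cA)$ there are more holes than singleton parts. Choose a
component for which this is also true.

Suppose first that a part of this component contains a point $z$ of a large group
of $\cX$. Take a shortest path from a part containing a hole to the part
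containing $z$. The hole, the points of the pairs along the path, and $z$ are
distinct, and exactly two of them lie in each part on the path. Replace the pairs
along the path by these two-point sets, and remove $z$ from its large group. The
size increases by one.

Otherwise, every point in the parts of the component is either a hole or belongs
to a pair that is an edge of the component. Replace these pairs by the
non-singleton parts of the component. The size increases by the number of holes
minus the number of singleton parts, which is positive.
\end{proof}

\begin{lemma}\label{lem:pairs}
Every packing $\cB$ in $\cM_4$ satisfies $\val(\cA)\ge(c_4+\val(\cB))/3$.
\end{lemma}
\begin{proof}
Let $a$ be the number of pairs in $\cA$, and consider $\Delta(\cA,\cB)$. We claim
that the number of pairs plus the number of holes is at most the number of parts.

If not, choose a minimal set $X$ of parts whose union contains more than $|X|$
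pairs and holes in total. Mark the points of these pairs and holes. Every part in
$X$ has at least two marked points, since otherwise it could be removed from $X$.
Replace the marked pairs of $\cA$ by $|X|$ new groups, each consisting of the
marked points of one part in $X$.

The resulting packing keeps the triples of $\cA$, and its size is $c_4$ plus the
number of marked holes. As $c_4$ is the maximum size, no hole is marked. The new
groups therefore cover the same points as the marked pairs, but there are fewer
of them. So some new group has size three or four, contradicting (i) or (ii).

The claim says that $a+(r-c_4)\le r-\val(\cB)$. Hence
\[
\val(\cA)=a+\frac23(c_4-2a)=\frac{2c_4-a}{3}\ge\frac{c_4+\val(\cB)}{3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
If $I$ and $J$ are independent sets of a matroid, we can delete at most $|I|$
elements from $J$ so that the rest is independent in the contraction by $I$.
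Deleting an element from a packing, and discarding its group if only one element
remains, lowers the value by at most one.

Let $\cO$ be a packing of maximum value in $\cM_5$. By these remarks and
Lemma~\ref{lem:reform}, $\val(\cO)\ge OPT-|I_5|$. The output has value
$\frac45|I_5|+\frac34|I_4|+\val(\cA)$, so it suffices to prove that
\begin{equation}\label{eq:goal}
\frac34|I_4|+\val(\cA)\ge\frac45\val(\cO).
\end{equation}

Delete $\rho\le|I_4|$ elements from $\cO$ so that the rest is independent in
$\cM_4$, and then discard the groups left with fewer than two elements. Call the
resulting packing $\cB$, and let $y$ be its number of groups of size four. We
have $c_4=c_5-|I_4|\ge c(\cO)-|I_4|$. Combining this with Lemma~\ref{lem:quads}
gives
\[
c_4\ge\frac34\bigl(c(\cO)-|I_4|\bigr)+\frac14\bigl(c(\cB)+y\bigr).
\]
By Lemma~\ref{lem:pairs}, the left side of (\ref{eq:goal}) is therefore at least
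\[
\frac{\rho}{2}+\frac{c(\cO)}{4}+\frac{c(\cB)+y}{12}+\frac{\val(\cB)}{3}.
\]
Consider a group of $\cO$ of size $j$ that has $i$ elements left after the $\rho$
deletions. It contributes $(j-i)/2+j/4+\phi_i$ to this expression, where
\[
(\phi_0,\phi_1,\phi_2,\phi_3,\phi_4)=
\Bigl(0,\,0,\,\frac12,\,\frac{11}{12},\,\frac{17}{12}\Bigr).
\]
Since $\phi_i\ge i/2-7/12$ for every $i$, the contribution is at least
$3j/4-7/12$. For $j=2,3,4$, this equals $11/12$, $5/3$ and $29/12$. In each case
it is at least $\frac45(j-1)$. Summing over the groups of $\cO$ proves
(\ref{eq:goal}), and Lemma~\ref{lem:reform} completes the proof.
\end{proof}

\section{Conclusion}

We have reduced the approximation ratio of offline Second-Price Matching from $2$
to $3/2+\eps$, for any number of slots, and that of its static version from $2$
to $5/4$.

The threshold for 2PM remains open, between $364/363$ and $3/2$. Our analysis
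gives up entirely on optimal sales with two victims, so these are the natural
target for a further improvement. It would also be interesting to know whether
the ordered problem is really harder to approximate than the static one, and
whether Theorem~\ref{thm:main} extends to $0$-$1$ bids with arbitrary integer
budgets.

\begin{thebibliography}{99}
\small

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{Journal of the
ACM} 42, 1995.

\bibitem{ACKK} S.~Athanassopoulos, I.~Caragiannis, C.~Kaklamanis and
M.~Kyropoulou. An improved approximation bound for spanning star forest and color
saving. In \emph{MFCS}, 2009.

\bibitem{ABKN} Y.~Azar, B.~Birnbaum, A.~R.~Karlin and C.~T.~Nguyen. On revenue
maximization in second-price ad auctions. In \emph{ESA}, 2009. arXiv:0908.2834.

\bibitem{BF} P.~Berman and M.~F\"urer. Approximating maximum independent set in
bounded degree graphs. In \emph{SODA}, 1994.

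\bibitem{CRSVZ} C.~Chekuri, L.~Rohwedder, N.~Singer, J.~Vondr\'ak and
R.~Zenklusen. Submodular maximization over bipartite perfect matchings and
matroid intersection bases. arXiv:2609.21696, 2026.

\bibitem{Cor} G.~Cornu\'ejols. General factors of graphs. \emph{Journal of
Combinatorial Theory, Series B} 45, 1988.

\bibitem{Cyg} M.~Cygan. Improved approximation for 3-dimensional matching via
bounded pathwidth local search. In \emph{FOCS}, 2013. arXiv:1304.1424.

\bibitem{DF} R.~Duh and M.~F\"urer. Approximation of $k$-set cover by semi-local
optimization. In \emph{STOC}, 1997.

\bibitem{FS} C.~G.~Fernandes and R.~C.~S.~Schouery. Second-price ad auctions with
binary bids and markets with good competition. \emph{Theoretical Computer
Science} 540, 2014.

\bibitem{Hal} M.~M.~Halld\'orsson. Approximating discrete collections via local
improvements. In \emph{SODA}, 1995.

\bibitem{NSS} M.~Naor, L.~J.~Schulman and A.~Srinivasan. Splitters and
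near-optimal derandomization. In \emph{FOCS}, 1995.

\bibitem{PSVW} R.~Pinchasi, N.~Singer, L.~Vogl and J.~Wei. Second price matching
with complete allocation and degree constraints. arXiv:2505.06005, 2025.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer, 2003.

\bibitem{SW} M.~Sviridenko and J.~Ward. Large neighborhood local search for the
maximum set packing problem. In \emph{ICALP}, 2013.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:search}}\label{app:search}

The \emph{shape} of a patch is its pointer graph, labeled as follows. Each edge
records its direction and its kind: support, release (a), or release (b). Each
vertex records whether its bidder is spent. The shape determines which steps have
a keyword and which have a victim. In particular, it determines the gain.

The shape of a $K$-small patch with $k\le K\log n$ steps consists of a spanning
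tree, at most $K+1$ further edges, and labels. There are at most $4^k$ unlabeled
trees on $k$ vertices, so all such shapes can be listed in time
$2^{O(k+K)}k^{O(K)}=n^{O(K)}$. We try each shape of positive gain in which every
vertex has at most one outgoing support pointer and at most one outgoing release
pointer.

Given a shape, we must assign a step to each vertex. Say that a vertex
\emph{claims} its bidder and its keyword, if it has one. If it has a release
pointer of type (b), it also claims its victim. Steps with distinct bidders have
distinct victims. Hence an assignment is a patch of the given shape exactly when
\begin{enumerate}
\item each step agrees with its vertex as to whether its bidder is spent, whether
it has a keyword, and whether it has zero victims or one;
\item the two ends of each pointer satisfy the adjacency, time and equality
conditions of Definition~\ref{def:patch}; and
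\item all claims are distinct.
\end{enumerate}
Only the last condition is not local, and it involves at most $3k$ claims.

By~\cite{AYZ,NSS}, we can construct in time $2^{O(k)}n^{O(1)}$ a family of
colorings of $U\cup V$ with $3k$ colors, such that every set of at most $3k$
objects receives distinct colors under some member of the family. Try each
coloring. Also try each of the $n^{O(K)}$ choices of steps for the endpoints of
the non-tree edges, and check condition 2 on those edges.

Now root the spanning tree and process it from the leaves upward. For each vertex
$x$, step $\sigma$ and set $C$ of colors, record whether the subtree of $x$ has
an assignment with the following properties: it puts $\sigma$ at $x$, it respects
the chosen steps and conditions 1 and 2, and its claims use each color of $C$
exactly once and no other color. The children of $x$ are merged one at a time, by
trying all pairs of steps and all pairs of disjoint color sets. This takes time
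$2^{O(k)}n^{O(1)}$.

Any assignment found is a patch, since claims of distinct colors are distinct.
Conversely, if a patch of this shape exists, then some coloring and some choice
of steps lead to one. The total time is $n^{O(K)}$. \qed

\section{Proof of Lemma~\ref{lem:dense}}\label{app:dense}

Take a minimal nonempty subgraph $H$ with at least $1+1/L$ times as many edges as
vertices. A loop contributes two to the degree of its vertex. By minimality, $H$
is connected and has minimum degree at least two. It is not a cycle. It also has
no path of $L$ consecutive vertices of degree two, since deleting them would
remove $L$ vertices and only $L+1$ edges. Suppressing the vertices of degree two
therefore gives a connected multigraph $H'$ of minimum degree at least three, in
which each edge stands for at most $L$ edges of $H$.

Take a breadth-first search tree of $H'$, and let $d=\lceil\log n\rceil+2$. We
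claim that at least two non-tree edges have an end at depth less than $d$.

Suppose that at most one does. Let $n_i$ be the number of vertices at depth $i$,
and let $r_i$ be the number of ends of non-tree edges at depths $i,\ldots,d-1$.
Then $r_0\le2$ and $r_d=0$. The degree bound gives $n_1\ge3-(r_0-r_1)$, and
\[
n_{i+1}\ge2n_i-(r_i-r_{i+1})\qquad\text{for }1\le i<d.
\]
Thus $n_1-r_1\ge1$ and $n_{i+1}-r_{i+1}\ge2(n_i-r_i)$. It follows that
$n_d\ge2^{d-1}>n$, a contradiction.

Take two such non-tree edges, together with the tree paths from their ends to the
root. All four ends have depth at most $d$, so this is a connected subgraph of
$H'$ with at most $4d+2$ edges, and it has one more edge than it has vertices.
Restoring the suppressed vertices preserves this excess. The resulting subgraph
of $H$ has at most $L(4d+2)\le18L\log n$ edges. \qed

\end{document}
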